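\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{notation}{Notation}[section]
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cd}{\mathbb{C}^{d}}
\newcommand{\Bd}{\mathcal{B}(\mathbb{C}^{d})}
\newcommand{\at}{\mathrm{at}}
\newcommand{\res}{\mathcal{R}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\LL}{\mathfrak{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{An Elementary Derivation of the Master Equation of an Impurity
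Driven by Monochromatic Light}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider an $N$--level atom (impurity) driven by a weak classical light
source and coupled, through a polynomial in the fields, to free fermions at
positive temperature (reservoir). Bru and de Siqueira Pedra proved that a
Lindblad equation describes its populations for all times, up to an error
$\OO(|\lambda|^{1-\varepsilon})$ in the coupling constant $\lambda$. We give
a short proof which works directly with the Schr\"odinger equation and needs
neither resonance theory nor a cluster expansion. It yields the error
$\OO(|\lambda|)$ for the whole density matrix and every initial atomic state,
without analyticity of the form factors or periodicity of the pump.
\end{abstract}

\section{Introduction}

In optical pumping, light transfers the population of an impurity to an
excited level while the host medium makes it relax. The balance between the
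two effects is computed from a master equation for the impurity alone. Since
this balance concerns large times, a microscopic justification of the equation
must come with an error bound that does not grow in time.

Bru, de Siqueira Pedra and Westrich \cite{BPW} studied such an equation for an
$N$--level atom in a free Fermi gas. The required error bound is the main
theorem of Bru and de Siqueira Pedra \cite[Theorem 3.1]{BP}. Their proof, the
only one we know of, uses Tomita--Takesaki theory, time--dependent
$C$--Liouvilleans, the Floquet--Howland method, complex spectral deformation,
perturbation theory of resonances and an inverse Laplace transform, as well as
several results of \cite{BPW}.

We prove the theorem without any of these. The argument has three steps.
\begin{itemize}
\item[(a)] In the Araki--Wyss representation the reservoir starts in a Fock
vacuum. One commutator and unitarity show that the modes which have yet to
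meet the atom stay $\OO(|\lambda|)$--close to that vacuum forever. After
normal ordering, this gives a closed equation for the atom with a remainder
$\OO(|\lambda|^{3})$, uniformly in time.
\item[(b)] A change of unknown of size $\OO(\lambda^{2})$ turns this equation
into the master equation, with a remainder of the same order.
\item[(c)] The master equation damps traceless matrices at a rate of order
$\lambda^{2}$. The accumulated error is therefore
$\OO(|\lambda|^{3}/\lambda^{2})$.
\end{itemize}
The outcome, Theorem \ref{main}, contains \cite[Theorem 3.1]{BP} and removes
the loss $\varepsilon$ in its exponent.

Several ingredients come from earlier work. The effective generator is that of
Davies \cite{Davies}, who treated times of order $\lambda^{-2}$. For bosonic
reservoirs, Merkli \cite{Merkli1,Merkli2} obtained bounds for all times by
resonance theory, and De Roeck and Kupiainen \cite{DK} reach large times by a
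polymer expansion. The works closest to ours concern Gaussian baths. For
these, Nathan and Rudner \cite{NR} and Mozgunov and Lidar \cite{ML} bound the
remainder in the Born--Markov equation uniformly in time; see \cite{AN} for
higher orders. Ikeuchi and Mori \cite{IM1,IM2} and Pei and Chen \cite{PC}
combine remainder bounds with an assumed relaxation property to control
solutions for all times. The scheme (a)--(c) is thus known. However, the
Gaussian remainder bounds rest on Wick's rule for the bath operators entering
the coupling, and this rule fails for the products of fermion fields allowed
in \cite{BP}.

Our contribution is the proof of (a) for such couplings, in Lemmata
\ref{pull}--\ref{factor}. It adapts the classical pull--through argument, in
the integrated form used to construct asymptotic fields \cite{HK}. Step (b) is
Krylov--Bogoliubov averaging; see \cite{BFGY,IM2} for related treatments of
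the secular approximation. Step (c) is a quantitative, non--autonomous form of
Spohn's theorem \cite{Spohn}, for which see also \cite{DCAPH,WMT}. We prove it
by Doeblin's argument and an expansion in quantum jumps. Such expansions serve
a similar purpose in \cite{JPW,MB}.

Section \ref{model} describes the model, Section \ref{dynamics} states the
theorem and Section \ref{proofs} proves it. The appendix, Section
\ref{appendix}, recalls two standard facts about the reservoir and checks that
the form factors of \cite{BP} satisfy our hypothesis.

\begin{notation}\mbox{}\newline
The letters $C,D$ stand for positive constants whose values may change from
line to line. These constants, and those implicit in $\OO(\cdot)$, depend only
on the atomic Hamiltonian, the interaction, the temperature and the constant
$C_{\mathrm{p}}$ of Assumption \ref{A3}. We write $\|\cdot\|_{1}$ for the
trace norm. Scalar products are antilinear in the first argument.
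\end{notation}

\section{The reservoir--impurity--pump model}\label{model}

The setting is that of \cite[Section 2]{BP}, with weaker conditions on the
form factors and on the pump. Each assumption below follows from the
assumption with the same number in \cite{BP}.

\subsection{The reservoir of free fermions}

Let $h_{1}$ be the multiplication by $|p|$ on
$\mathfrak{h}_{1}:=L^{2}(\R^{3})$. The reservoir is described by the CAR
algebra $\mathcal{V}_{\res}$ over $\mathfrak{h}_{1}$, with fields
$\Phi(f):=(a(f)+a(f)^{*})/\sqrt{2}$ and dynamics
$\tau^{\res}_{t}(\Phi(f)):=\Phi(\e^{ith_{1}}f)$. Its initial state is the
$(\tau^{\res},\beta)$--KMS state $\omega_{\res}$, where $0<\beta<\infty$. To
$f\in\mathfrak{h}_{1}$ we associate the glued function
$g_{f}\in\mathfrak{h}_{2}:=L^{2}(\R\times S^{2})$,
\begin{equation}\label{glued}
g_{f}(p,\vartheta):=|p|\,(1+\e^{-\beta p})^{-1/2}
\begin{cases}
f(p\vartheta), & p\geq0,\\[2pt]
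\overline{f(-p\vartheta)}, & p<0.
\end{cases}
\end{equation}

\subsection{The impurity and the uncoupled system}

The atom has a self--adjoint Hamiltonian $H_{\at}\in\Bd$ with distinct
eigenvalues $E_{1}<\dots<E_{N}$. Let $\mathfrak{H}_{\at}$ be $\Bd$ with the
scalar product $\Tr(A^{*}B)$. Adjoints of maps on $\Bd$ refer to this scalar
product. With $\LL_{\at}:=-i[H_{\at},\,\cdot\,]$, the free atomic dynamics is
\[
\tau^{\at}_{t}:=\e^{-t\LL_{\at}}=\sum_{\epsilon}\e^{i\epsilon t}P^{(\epsilon)} .
\]
Here $\epsilon$ runs over the Bohr frequencies $E_{j}-E_{k}$ and the
$P^{(\epsilon)}$ are the spectral projections of $i\LL_{\at}$. In particular,
$P_{\mathfrak{D}}:=P^{(0)}$ projects onto the space $\mathfrak{D}$ of
block--diagonal matrices.

On $\mathcal{V}:=\Bd\otimes\mathcal{V}_{\res}$, let $\delta$ be the generator
of $\tau_{t}:=\tau^{\at}_{t}\otimes\tau^{\res}_{t}$. We identify $A\in\Bd$
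with $A\otimes\one$ and set $\PP:=\mathrm{id}\otimes\omega_{\res}$. This is
the projection $\mathfrak{P}^{(\beta)}_{\at}$ of \cite{BP}, because
$(\omega\otimes\omega_{\res})(A^{*}X)=\omega(A^{*}\PP X)$ for every atomic
state $\omega$, $A\in\Bd$ and $X\in\mathcal{V}$.

\subsection{Coupling of the atom to the reservoir}

Fix form factors $f_{1},\dots,f_{n}\in\mathfrak{h}_{1}$. The interaction is
$\lambda W$, where $\lambda\in\R$ and $W=W^{*}$ is a finite sum of terms
\[
Q\otimes\Phi(f_{j_{1}})\cdots\Phi(f_{j_{\kappa}}),\qquad Q\in\Bd .
\]
Put $\delta_{\at,\res}:=i[W,\,\cdot\,]$ and $g_{j}:=g_{f_{j}}$, and define the
bounded even function
\[
c(t):=\max_{j,k}\,|\langle g_{j},\e^{itp}g_{k}\rangle_{\mathfrak{h}_{2}}|,
\qquad t\in\R .
\]

\begin{assumption}[Decay of correlations]\label{A1}
$\int_{0}^{\infty}(1+t)\,c(t)\dd t<\infty$.
\end{assumption}

\noindent This holds for the analytic form factors of \cite{BP}, see Section
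\ref{appendix}, item 3. It implies that
\[
\chi(t):=c(t)+\int_{t}^{\infty}c(u)\dd u
\]
is bounded and integrable on $[0,\infty)$.

\begin{assumption}[Centered interaction]\label{A2}
$\PP\,\delta_{\at,\res}\,\PP=0$.
\end{assumption}

\noindent This says that $\PP W$ commutes with $\Bd$, so it is a scalar.
Subtracting it from $W$ does not change $\delta_{\at,\res}$. We therefore take
$\PP W=0$.

\subsection{The light source}

The pump is a continuous family of self--adjoint matrices $F(t)\in\Bd$, which
may depend on $\lambda$.

\begin{assumption}[Weak pump]\label{A3}
$\sup_{t}\|F(t)\|\leq C_{\mathrm{p}}\lambda^{2}$ for a fixed constant
$C_{\mathrm{p}}$.
\end{assumption}

\noindent The monochromatic pump of \cite{BP} is
$F(t)=\eta\cos(\varpi t)H_{\mathrm{p}}$, where $H_{\mathrm{p}}$ is a fixed
self--adjoint matrix, $\varpi=E_{N}-E_{1}$, and $|\eta|$ is at most a fixed
multiple of $\lambda^{2}$.

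\subsection{Effective dissipation}

As in \cite{BP}, let
\begin{equation}\label{LR}
\LL_{\res}:=\lim_{\nu\searrow0}\sum_{\epsilon}
\Big(P^{(\epsilon)}\PP\,\delta_{\at,\res}(1-\PP)(\nu+i\epsilon-\delta)^{-1}
(1-\PP)\,\delta_{\at,\res}\,\PP P^{(\epsilon)}\Big)^{*} .
\end{equation}
The limit exists by Lemma \ref{average}. It is the Davies generator
\cite{Davies}, and the last assumption concerns its Lindblad form.

\begin{assumption}[Irreducibility]\label{A4}
There are a self--adjoint $H_{\mathrm{Lamb}}\in\Bd$ and a finite family
$\{V_{\alpha}\}\subset\Bd$ with bicommutant $\{V_{\alpha}\}''=\Bd$ such that
\begin{equation}\label{lindblad}
\LL_{\res}\rho=-i[H_{\mathrm{Lamb}},\rho]+\sum_{\alpha}
\big(2V_{\alpha}\rho V_{\alpha}^{*}-V_{\alpha}^{*}V_{\alpha}\rho
-\rho V_{\alpha}^{*}V_{\alpha}\big).
\end{equation}
\end{assumption}

\section{Microscopic and Effective Dynamics}\label{dynamics}

The coupled system evolves with the automorphisms $\tau_{t,0}$ of
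$\mathcal{V}$ determined, on the domain of $\delta$, by
\begin{equation}\label{full}
\partial_{t}\tau_{t,0}=\tau_{t,0}\circ
\big(\delta+i[\lambda W+F(t),\,\cdot\,]\big),\qquad\tau_{0,0}=\mathrm{id}.
\end{equation}
Let $\omega_{\at}$ be a state of the atom with density matrix $\rho_{\at}$.
The true atomic density matrix $\rho_{\at}(t)$ is given by
\[
\Tr(\rho_{\at}(t)A)=(\omega_{\at}\otimes\omega_{\res})(\tau_{t,0}(A)),
\qquad A\in\Bd .
\]
The effective one solves the master equation
\begin{equation}\label{master}
\dot{\rho}(t)=\LL_{\at}\rho(t)-i[F(t),\rho(t)]+\lambda^{2}\LL_{\res}\rho(t),
\qquad\rho(0)=\rho_{\at}.
\end{equation}

\begin{theorem}[Accuracy of the master equation at all times]\label{main}
\mbox{}\newline
Under Assumptions \ref{A1}--\ref{A4} there is a constant $C$ such that, for
all $|\lambda|\leq1$, all pumps allowed by Assumption \ref{A3} and all initial
density matrices $\rho_{\at}$,
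\[
\sup_{t\geq0}\|\rho_{\at}(t)-\rho(t)\|_{1}\leq C|\lambda| .
\]
\end{theorem}

Since $\|P_{\mathfrak{D}}x\|_{\mathfrak{H}_{\at}}\leq\|x\|_{1}$, it follows
that
\[
\|P_{\mathfrak{D}}(\rho_{\at}(t)-\rho(t))\|_{\mathfrak{H}_{\at}}
\leq C|\lambda|^{1-\varepsilon},\qquad t\geq0,\quad\varepsilon\in[0,1).
\]
For the monochromatic pump, $\rho_{\at}\in\mathfrak{D}$ and $\varepsilon>0$,
this is \cite[Theorem 3.1]{BP}. As required there, $C$ does not depend on
$\rho_{\at}$, $t$, $\lambda$ or $\eta$.

\section{Technical Proofs}\label{proofs}

The case $\lambda=0$ is trivial, so let $0<|\lambda|\leq1$. Both
$\rho_{\at}(t)$ and $\rho(t)$ are affine in $\rho_{\at}$. We may thus suppose
that $\rho_{\at}$ is the projection onto a unit vector $\psi_{0}\in\Cd$.

\subsection{The interaction picture in Fock space}

We use the glued representation of Section \ref{appendix}, item 1. Thus
$\mathcal{V}$ acts on
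$\mathfrak{H}:=\Cd\otimes\mathcal{F}_{-}(\mathfrak{h}_{2})$, the fields are
$\Phi(f)=(a(g_{f})+a(g_{f})^{*})/\sqrt{2}$, and $\omega_{\res}$ is given by
the vacuum $\Omega$.

By \eqref{glued}, $g_{\e^{ith_{1}}f}=\e^{itp}g_{f}$. Hence $\tau_{t}$ extends
to $\mathcal{B}(\mathfrak{H})$ as the conjugation by
$\e^{itH_{\at}}\otimes\Gamma(\e^{itp})$, with $\Gamma$ the second
quantization. We abbreviate $X_{t}:=\tau_{t}(X)$. The map $\PP$ extends as the
partial expectation in $\Omega$. It commutes with $\tau_{t}$, and
$\PP(AXB)=A(\PP X)B$ for $A,B\in\Bd$. The operators $a_{j}:=a(g_{j})$ and
$a_{j}(t):=\tau_{t}(a_{j})=a(\e^{itp}g_{j})$ are bounded, and their
anticommutators are scalars with
\begin{equation}\label{CAR}
\{a_{j}(t),a_{k}(s)\}=0,\qquad|\{a_{j}(t),a_{k}(s)^{*}\}|\leq c(t-s).
\end{equation}

Let $\mathcal{A}$ be the span of the normal--ordered monomials
\begin{equation}\label{monomial}
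Q\otimes a_{j_{1}}^{*}\cdots a_{j_{q}}^{*}a_{k_{1}}\cdots a_{k_{r}},
\qquad Q\in\Bd,\quad q,r\geq0 .
\end{equation}
It is a finite--dimensional $*$--algebra. Its subspace
$\mathcal{A}_{0}:=\mathcal{A}\cap\ker\PP$ is spanned by the monomials with
$q+r\geq1$. It contains $W$ and $[W,A]$ for all $A\in\Bd$.

Set $\tilde{F}(t):=\tau_{t}(F(t))$ and $H(t):=\lambda W_{t}+\tilde{F}(t)$.
These operators are bounded and norm continuous in $t$. Let $U(t)$ be the
unitary solution of $i\dot{U}=HU$ with $U(0)=\one$, and put
\[
\Psi(t):=U(t)(\psi_{0}\otimes\Omega),\qquad
\langle X\rangle_{t}:=\langle\Psi(t),X\Psi(t)\rangle .
\]
Then, for every fixed $X\in\mathcal{B}(\mathfrak{H})$,
\begin{equation}\label{heis}
\partial_{t}\langle X\rangle_{t}=\langle i[H(t),X]\rangle_{t}.
\end{equation}
By \eqref{full}, $\tilde{\tau}_{t}:=\tau_{t,0}\circ\tau_{-t}$ solves
$\partial_{t}\tilde{\tau}_{t}=\tilde{\tau}_{t}\circ i[H(t),\,\cdot\,]$. The
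generator being bounded, $\tilde{\tau}_{t}=U(t)^{*}(\,\cdot\,)U(t)$.
Consequently $\sigma(t):=\tau^{\at}_{t}(\rho_{\at}(t))$ satisfies
\[
\Tr(\sigma(t)A)=\langle A\rangle_{t},\qquad A\in\Bd .
\]

\subsection{Incoming modes of the reservoir}

At time $t$ the atom couples to the modes $\e^{itp}g_{j}$. We show that these
are almost empty at all times $s\leq t$.

\begin{lemma}[Pull--through estimate]\label{pull}\mbox{}\newline
For $0\leq s\leq t$ and all $j$,
\[
\|a_{j}(t)\Psi(s)\|\leq C|\lambda|\,\chi(t-s).
\]
\end{lemma}

\begin{proof}
Let $\Theta:=\Gamma(-1)$ be the parity operator, which is unitary and
anticommutes with all creation and annihilation operators. Put
$\tilde{a}:=\Theta a_{j}(t)$. This operator commutes with $\Bd$ and with every
$a_{k}(u)$, while
$[\tilde{a},a_{k}(u)^{*}]=\Theta\{a_{j}(t),a_{k}(u)^{*}\}$. The Leibniz rule
and \eqref{CAR} give
\[
\|[H(u),\tilde{a}]\|=|\lambda|\,\|[W_{u},\tilde{a}]\|\leq C|\lambda|\,c(t-u).
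\]
Now $\tilde{a}\Psi(0)=0$ and
$\partial_{u}\big(U(u)^{*}\tilde{a}\Psi(u)\big)=iU(u)^{*}[H(u),\tilde{a}]\Psi(u)$.
By unitarity,
\[
\|a_{j}(t)\Psi(s)\|=\|U(s)^{*}\tilde{a}\Psi(s)\|
\leq C|\lambda|\int_{0}^{s}c(t-u)\dd u\leq C|\lambda|\,\chi(t-s).\qedhere
\]
\end{proof}

\begin{lemma}[Two--time factorization]\label{factor}\mbox{}\newline
Let $X\in\mathcal{A}_{0}$ and $Y\in\mathcal{A}$, and let $Z$ be either
$Y_{s}X_{t}$ or $X_{t}Y_{s}$. Then:\newline
\emph{(i)} $\|\PP Z\|\leq C\,c(t-s)\,\|X\|\|Y\|$ for all $s,t\in\R$.\newline
\emph{(ii)} $|\langle Z-\PP Z\rangle_{s}|\leq C|\lambda|\,\chi(t-s)\,\|X\|\|Y\|$
for $0\leq s\leq t$.
\end{lemma}

\begin{proof}
As $\mathcal{A}$ is finite dimensional, it suffices to treat two fixed
monomials \eqref{monomial}, with $X$ of degree at least one. Normal--order
$Z$. This writes $Z$ as a sum of a fixed number of terms
$\pm w\,Q\otimes M$ with $\|Q\|\leq C$. Here $w$ is a product of $l\geq0$
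anticommutators, each between a factor of $X_{t}$ and a factor of $Y_{s}$, and
$M$ is the normal--ordered product of the remaining factors. By \eqref{CAR},
each term is of one of two kinds:
\begin{itemize}
\item $l\geq1$, and then $|w|\leq Cc(t-s)$;
\item $l=0$, and then $w=1$ and $M$ contains a factor of $X_{t}$.
\end{itemize}
The terms with $M=\one$ add up to $\PP Z$. They are all of the first kind,
which proves (i).

Consider a term with $M\neq\one$, and any factor $a_{j}(u)$ or $a_{j}(u)^{*}$
of $M$, where $u\in\{s,t\}$. Since $M$ is normal ordered, an annihilation
operator can be moved to its right end, and a creation operator to its left
end, at the cost of a sign. By Lemma \ref{pull},
\[
|\langle Q\otimes M\rangle_{s}|\leq C\|a_{j}(u)\Psi(s)\|
\leq C|\lambda|\,\chi(u-s).
\]
For a term of the second kind, choose a factor with $u=t$. For a term of the
first kind, choose any factor, and use $\chi\leq C$ and
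$|w|\leq C\chi(t-s)$. This proves (ii).
\end{proof}

\subsection{A closed equation for the atom}

Define the memory kernel $\KK(t,s)$ on $\mathfrak{H}_{\at}$ through its
adjoint,
\[
\KK(t,s)^{*}A:=-\PP\,[W_{s},[W_{t},A]],\qquad A\in\Bd .
\]
Since $[W_{t},A]=[W,A_{-t}]_{t}$ and $[W,A_{-t}]\in\mathcal{A}_{0}$, Lemma
\ref{factor} (i) yields
\begin{equation}\label{kernel}
\|\KK(t,s)\|\leq Cc(t-s).
\end{equation}

\begin{proposition}[Born--Markov equation]\label{born}\mbox{}\newline
Uniformly in $t\geq0$, one has $\dot{\sigma}(t)=\OO(\lambda^{2})$ and
\[
\dot{\sigma}(t)=-i[\tilde{F}(t),\sigma(t)]
+\lambda^{2}\Big(\int_{0}^{t}\KK(t,s)\dd s\Big)\sigma(t)+\OO(|\lambda|^{3}).
\]
\end{proposition}

\begin{proof}
Fix $t\geq0$ and $A\in\Bd$ with $\|A\|\leq1$. Let
$X:=i[W,A_{-t}]\in\mathcal{A}_{0}$. Then $X_{t}=i[W_{t},A]$ and
$\PP X_{t}=0$, so $\langle X_{t}\rangle_{0}=0$. Applying \eqref{heis} first to
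$A$ and then to $X_{t}$, we get
\[
\Tr(\dot{\sigma}(t)A)-\langle i[\tilde{F}(t),A]\rangle_{t}
=\lambda\langle X_{t}\rangle_{t}
=\lambda\int_{0}^{t}\langle i[H(s),X_{t}]\rangle_{s}\dd s .
\]
We have $H(s)=Y_{s}$ with $Y:=\lambda W+F(s)\in\mathcal{A}$ and
$\|Y\|\leq C|\lambda|$. By Lemma \ref{factor} (ii), the commutator in the
integral can be replaced by its image under $\PP$, with a total error of at
most $C|\lambda|^{3}\int_{0}^{\infty}\chi$. That image is
$\lambda\KK(t,s)^{*}A$, because
$\PP[\tilde{F}(s),X_{t}]=[\tilde{F}(s),\PP X_{t}]=0$. As $A$ is arbitrary,
\[
\dot{\sigma}(t)=-i[\tilde{F}(t),\sigma(t)]
+\lambda^{2}\int_{0}^{t}\KK(t,s)\sigma(s)\dd s+\OO(|\lambda|^{3}).
\]
Now \eqref{kernel} and Assumption \ref{A3} give
$\dot{\sigma}=\OO(\lambda^{2})$. Hence replacing $\sigma(s)$ by $\sigma(t)$
costs at most $C\lambda^{4}\int_{0}^{\infty}u\,c(u)\dd u$.
\end{proof}

\begin{lemma}[Time average of the kernel]\label{average}\mbox{}\newline
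The limit \eqref{LR} exists and commutes with $\tau^{\at}_{t}$. It is the
constant term of the trigonometric polynomial
$t\mapsto\int_{0}^{\infty}\KK(t,t-u)\dd u$. Moreover,
\[
\GG(t):=\int_{0}^{t}\Big(\int_{0}^{r}\KK(r,s)\dd s-\LL_{\res}\Big)\dd r
\]
is bounded on $[0,\infty)$.
\end{lemma}

\begin{proof}
The factors $1-\PP$ in \eqref{LR} can be dropped, by Assumption \ref{A2} and
$\PP\tau_{u}=\tau_{u}\PP$. Insert
$(\nu+i\epsilon-\delta)^{-1}=\int_{0}^{\infty}\e^{-(\nu+i\epsilon)u}\tau_{u}\dd u$
and use
\[
\e^{-i\epsilon u}P^{(\epsilon)}=P^{(\epsilon)}\tau^{\at}_{-u},\qquad
\tau^{\at}_{-u}\,\PP\,\delta_{\at,\res}\,\tau_{u}\,\delta_{\at,\res}A
=\KK(0,-u)^{*}A .
\]
By \eqref{kernel} and dominated convergence,
\[
\LL_{\res}=\sum_{\epsilon}P^{(\epsilon)}\KK_{0}P^{(\epsilon)},\qquad
\KK_{0}:=\int_{0}^{\infty}\KK(0,-u)\dd u .
\]
This operator commutes with $\tau^{\at}_{t}$. Since
$\KK(t,t-u)=\tau^{\at}_{t}\KK(0,-u)\tau^{\at}_{-t}$,
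\[
\int_{0}^{\infty}\KK(t,t-u)\dd u=\LL_{\res}+\sum_{\epsilon\neq\epsilon'}
\e^{i(\epsilon-\epsilon')t}P^{(\epsilon)}\KK_{0}P^{(\epsilon')} .
\]
The last sum has a bounded primitive. The left--hand side differs from
$\int_{0}^{t}\KK(t,s)\dd s$ by at most $C\chi(t)$, which is integrable. Hence
$\GG$ is bounded.
\end{proof}

\subsection{Relaxation of the effective dynamics}

Assumption \ref{A4} only excludes subspaces that are invariant together with
their orthogonal complement. The KMS condition lets us exclude all invariant
subspaces. We write $\Pi_{\psi}$ for the projection onto a unit vector
$\psi\in\Cd$.

\begin{lemma}[Absence of invariant subspaces]\label{irred}\mbox{}\newline
The only subspaces invariant under every $V_{\alpha}$ are $\{0\}$ and $\Cd$.
\end{lemma}

\begin{proof}
For orthogonal unit vectors $\psi,\phi$, Equation \eqref{lindblad} gives the
transition rate
\[
R(\psi,\phi):=\Tr(\Pi_{\psi}\,\LL_{\res}^{*}\Pi_{\phi})
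=2\sum_{\alpha}|\langle\phi,V_{\alpha}\psi\rangle|^{2}.
\]
We compute it in a second way. The partial matrix element
$B(t):=\langle\phi,W_{t}\psi\rangle\in\mathcal{V}_{\res}$ has the form
$B(t)=\sum_{\epsilon}\e^{i\epsilon t}\tau^{\res}_{t}(B_{\epsilon})$ with
$\one\otimes B_{\epsilon}\in\mathcal{A}_{0}$. As $\Pi_{\phi}\psi=0$, only two
terms of the double commutator contribute to
\[
\Tr\big(\Pi_{\psi}\,\KK(t,t-u)^{*}\Pi_{\phi}\big)
=2\operatorname{Re}\,\omega_{\res}\big(B(t-u)^{*}B(t)\big).
\]
Integrate over $u\geq0$ and take the constant term in $t$. By Lemma
\ref{average},
\[
R(\psi,\phi)=\sum_{\epsilon}\gamma_{B_{\epsilon}}(\epsilon),\qquad
\gamma_{B}(\epsilon):=\int_{\R}\e^{i\epsilon u}\,
\omega_{\res}\big(B^{*}\tau^{\res}_{u}(B)\big)\dd u .
\]
All integrals converge absolutely by Lemma \ref{factor} (i). Exchanging $\psi$
and $\phi$ replaces $B(t)$ by $B(t)^{*}$. By Section \ref{appendix}, item 2,
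we have $\gamma_{B_{\epsilon}}\geq0$ and
\[
R(\phi,\psi)=\sum_{\epsilon}\gamma_{B_{\epsilon}^{*}}(-\epsilon)
=\sum_{\epsilon}\e^{\beta\epsilon}\gamma_{B_{\epsilon}}(\epsilon).
\]
Thus $R(\psi,\phi)=0$ implies $R(\phi,\psi)=0$.

Let $\mathcal{E}$ be invariant under every $V_{\alpha}$. Taking
$\psi\in\mathcal{E}$ and $\phi\in\mathcal{E}^{\perp}$, we see that
$\mathcal{E}^{\perp}$ is invariant too. The orthogonal projection onto
$\mathcal{E}$ then lies in $\{V_{\alpha}\}'$. It commutes with
$\{V_{\alpha}\}''=\Bd$, so it is $0$ or $\one$.
\end{proof}

In the interaction picture, the generator of \eqref{master} is
\[
\MM(t):=-i[\tilde{F}(t),\,\cdot\,]+\lambda^{2}\LL_{\res}.
\]
Let $S(t,s)$ be its propagator, i.e., $\partial_{t}S(t,s)=\MM(t)S(t,s)$ and
$S(s,s)=\mathrm{id}$. It preserves the trace.

\begin{proposition}[Contraction of traceless matrices]\label{contract}
\mbox{}\newline
For $t\geq s\geq0$ and $x\in\Bd$ with $\Tr x=0$,
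\[
\|S(t,s)x\|_{1}\leq C\e^{-D\lambda^{2}(t-s)}\|x\|_{1}.
\]
\end{proposition}

\begin{proof}
Let $\JJ\rho:=2\sum_{\alpha}V_{\alpha}\rho V_{\alpha}^{*}$. For unit vectors
$\psi,\phi$,
\[
\langle\phi,\JJ^{k}(\Pi_{\psi})\phi\rangle
=2^{k}\sum_{\alpha_{1},\dots,\alpha_{k}}
|\langle\phi,V_{\alpha_{1}}\cdots V_{\alpha_{k}}\psi\rangle|^{2}.
\]
By Lemma \ref{irred}, the span of the vectors
$V_{\alpha_{1}}\cdots V_{\alpha_{l}}\psi$, $0\leq l\leq k$, grows strictly
with $k$ until it equals $\Cd$. So the above quantity is positive for some
$k<d$. By compactness and convexity there is $\mu>0$ such that
\begin{equation}\label{minor}
\sum_{k=0}^{d-1}\frac{\JJ^{k}\rho}{k!}\geq2\mu\one
\qquad\text{for all density matrices }\rho .
\end{equation}

By \eqref{lindblad} and Assumption \ref{A3},
$\MM(t)\rho=\lambda^{2}(\Lambda(t)\rho+\rho\Lambda(t)^{*}+\JJ\rho)$ with
$\|\Lambda(t)\|\leq C$. The propagator $S_{0}$ obtained by omitting $\JJ$ has
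the form $\rho\mapsto T\rho T^{*}$. Hence every term of the Dyson series
\[
S=\sum_{k\geq0}S_{k},\qquad
S_{k}(t,s):=\lambda^{2}\int_{s}^{t}S_{0}(t,r)\,\JJ\,S_{k-1}(r,s)\dd r ,
\]
preserves positivity. Suppose that $\lambda^{2}(t-s)=\theta\in(0,1]$. Each
factor $S_{0}$ is then $\mathrm{id}+\OO(\theta)$, so
$\theta^{-k}S_{k}(t,s)=\JJ^{k}/k!+\OO(\theta)$ for $k<d$. By \eqref{minor},
for every density matrix $\rho$,
\[
S(t,s)\rho\geq\theta^{d}\sum_{k=0}^{d-1}\theta^{-k}S_{k}(t,s)\rho
\geq\theta^{d}(2\mu-C\theta)\one .
\]
Fix $\theta$ with $C\theta\leq\mu$ and put $b:=\mu\theta^{d}$. Neither number
depends on $s$, $\lambda$ or $F$.

A traceless self--adjoint $x$ equals $\frac12\|x\|_{1}(\rho_{+}-\rho_{-})$ for
some density matrices $\rho_{\pm}$. The matrices $S(t,s)\rho_{\pm}-b\one$ are
positive with trace $1-bd$. Hence $\|S(t,s)x\|_{1}\leq(1-bd)\|x\|_{1}$
whenever $t-s=\theta\lambda^{-2}$. On shorter intervals
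$\|S(t,s)x\|_{1}\leq\|x\|_{1}$, as $S$ preserves positivity and the trace.
Iteration proves the claim for self--adjoint $x$. For general $x$, take real
and imaginary parts.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\noindent\textbf{1.} In terms of $\MM$ and $\GG$, Proposition \ref{born} reads
$\dot{\sigma}=(\MM+\lambda^{2}\dot{\GG})\sigma+\OO(|\lambda|^{3})$. Define
\[
\zeta(t):=\sigma(t)-\lambda^{2}\GG(t)\sigma(t).
\]
Then $\zeta(0)=\rho_{\at}$, and $\zeta-\sigma=\OO(\lambda^{2})$ by Lemma
\ref{average}. Since $\MM$ and $\dot{\sigma}$ are $\OO(\lambda^{2})$,
\[
\xi:=\dot{\zeta}-\MM\zeta
=\lambda^{2}(\MM\GG\sigma-\GG\dot{\sigma})+\OO(|\lambda|^{3})
=\OO(|\lambda|^{3}).
\]

\noindent\textbf{2.} We have $\KK(t,s)^{*}\one=\LL_{\res}^{*}\one=0$, so
$\GG(t)$ and $\MM(t)$ take traceless values. Therefore $\Tr\zeta=1$ and
$\Tr\xi=0$. By Duhamel's formula and Proposition \ref{contract},
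\[
\|\zeta(t)-S(t,0)\rho_{\at}\|_{1}
\leq\int_{0}^{t}\|S(t,s)\xi(s)\|_{1}\dd s
\leq C|\lambda|^{3}\int_{0}^{t}\e^{-D\lambda^{2}(t-s)}\dd s\leq C|\lambda| .
\]

\noindent\textbf{3.} As $\LL_{\res}$ commutes with $\tau^{\at}_{t}$, Equation
\eqref{master} gives $\tau^{\at}_{t}(\rho(t))=S(t,0)\rho_{\at}$. The trace
norm is invariant under $\tau^{\at}_{t}$, whence
\[
\|\rho_{\at}(t)-\rho(t)\|_{1}=\|\sigma(t)-S(t,0)\rho_{\at}\|_{1}\leq C|\lambda|
\]
for all $t\geq0$. This proves the theorem.\hfill$\Box$

\section{Appendix}\label{appendix}

\noindent\textbf{1.} The following is the Araki--Wyss representation
\cite{AW}, in the glued form of Jak\v{s}i\'{c} and Pillet \cite{JP}.
\emph{There is a faithful representation of $\mathcal{V}_{\res}$ on the
antisymmetric Fock space $\mathcal{F}_{-}(\mathfrak{h}_{2})$ which sends
$\Phi(f)$ to $(a(g_{f})+a(g_{f})^{*})/\sqrt{2}$ and in which $\omega_{\res}$
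is the vacuum expectation.}

Indeed, $\omega_{\res}$ is the gauge--invariant quasi--free state with density
$\varrho:=(1+\e^{\beta h_{1}})^{-1}$. The map $f\mapsto g_{f}$ is real linear,
and polar coordinates give
\[
\langle g_{f},g_{f'}\rangle
=\langle f,(1-\varrho)f'\rangle+\langle f',\varrho f\rangle
=2\,\omega_{\res}(\Phi(f)\Phi(f')).
\]
So the two families of fields obey the same anticommutation relations, and the
two quasi--free states have the same two--point function. The representation
is faithful because $\mathcal{V}_{\res}$ is simple.

\medskip\noindent\textbf{2.} Lemma \ref{irred} uses the KMS condition in
Fourier form. \emph{Let $B\in\mathcal{V}_{\res}$ be such that
$\omega_{\res}(B^{*}\tau^{\res}_{u}(B))$ and
$\omega_{\res}(B\tau^{\res}_{u}(B^{*}))$ are integrable in $u$. Then, for all
$\epsilon\in\R$,}
\[
\gamma_{B}(\epsilon)\geq0,\qquad
\gamma_{B^{*}}(-\epsilon)=\e^{\beta\epsilon}\gamma_{B}(\epsilon).
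\]
The inequality holds because $G(u):=\omega_{\res}(B^{*}\tau^{\res}_{u}(B))$ is
of positive type. By the KMS condition, $G$ has a bounded continuous extension
to $0\leq\operatorname{Im}z\leq\beta$, analytic in the interior, with
$G(u+i\beta)=\omega_{\res}(B\tau^{\res}_{-u}(B^{*}))$. For the identity, apply
Cauchy's theorem to $\e^{i\epsilon z-\nu z^{2}}G(z)$ on this strip and let
$\nu\searrow0$.

\medskip\noindent\textbf{3.} Under \cite[Assumption 1]{BP}, each $g_{j}$
depends on $p$ only and extends analytically to a strip around $\R$, with
uniformly bounded $L^{2}$--norms on horizontal lines. Cauchy's formula on
circles of fixed radius and Minkowski's inequality show that all derivatives
of $g_{j}$ belong to $L^{2}(\R)$. Hence $\overline{g_{j}}g_{k}$ and all its
derivatives are integrable. Three integrations by parts give
$c(t)\leq C(1+|t|)^{-3}$, which implies Assumption \ref{A1}.

\begin{thebibliography}{99}

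\bibitem{AN} J. Agerskov and F. Nathan, Markovian quantum master equations are
exponentially accurate in the weak coupling regime, arXiv:2603.04504.

\bibitem{AW} H. Araki and W. Wyss, Representations of canonical
anticommutation relations, \emph{Helv. Phys. Acta} \textbf{37} (1964),
136--159.

\bibitem{BP} J.-B. Bru and W. de Siqueira Pedra, Characterization of the
quasi--stationary state of an impurity driven by monochromatic light II:
Microscopic foundations, arXiv:1608.06900.

\bibitem{BPW} J.-B. Bru, W. de Siqueira Pedra and M. Westrich,
Characterization of the quasi--stationary state of an impurity driven by
monochromatic light I: The effective theory, arXiv:1201.5797.

\bibitem{BFGY} D. Burgarth, P. Facchi, G. Gramegna and K. Yuasa,
Rotating--wave and secular approximations for open quantum systems,
arXiv:2603.26606.

\bibitem{Davies} E. B. Davies, Markovian master equations, \emph{Commun. Math.
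Phys.} \textbf{39} (1974), 91--110.

\bibitem{DK} W. De Roeck and A. Kupiainen, `Return to equilibrium' for weakly
coupled quantum systems: a simple polymer expansion, arXiv:1005.1080.

\bibitem{DCAPH} G. Di Meglio, D. Chru\'sci\'nski, K. Audenaert, M. B. Plenio
and S. F. Huelga, Asymptotic relaxation in quantum Markovian dynamics,
arXiv:2410.14313.

\bibitem{HK} R. H{\o}egh-Krohn, Asymptotic fields in some models of quantum
field theory I, \emph{J. Math. Phys.} \textbf{9} (1968), 2075--2080.

\bibitem{IM1} T. Ikeuchi and T. Mori, Error bounds on the universal Lindblad
equation in the thermodynamic limit, arXiv:2503.14916.

\bibitem{IM2} T. Ikeuchi and T. Mori, Time--uniform error bound for temporal
coarse graining in Markovian open quantum systems, arXiv:2604.21366.

\bibitem{JP} V. Jak\v{s}i\'{c} and C.-A. Pillet, Non--equilibrium steady
states of finite quantum systems coupled to thermal reservoirs, \emph{Commun.
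Math. Phys.} \textbf{226} (2002), 131--162.

\bibitem{JPW} V. Jak\v{s}i\'{c}, C.-A. Pillet and M. Westrich, Entropic
fluctuations of quantum dynamical semigroups, \emph{J. Stat. Phys.}
\textbf{154} (2014), 153--187.

\bibitem{MB} P. Menczel and K. Brandner, Algebraic criteria for complete
relaxation in autonomous and periodically driven open quantum systems,
arXiv:2610.29084.

\bibitem{Merkli1} M. Merkli, Quantum Markovian master equations: resonance
theory shows validity for all time scales, \emph{Ann. Phys.} \textbf{412}
(2020), 167996.

\bibitem{Merkli2} M. Merkli, Dynamics of open quantum systems II, Markovian
approximation, \emph{Quantum} \textbf{6} (2022), 616.

\bibitem{ML} E. Mozgunov and D. Lidar, Completely positive master equation for
arbitrary driving and small level spacing, \emph{Quantum} \textbf{4} (2020),
227.

\bibitem{NR} F. Nathan and M. S. Rudner, Universal Lindblad equation for open
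quantum systems, \emph{Phys. Rev. B} \textbf{102} (2020), 115109.

\bibitem{PC} J.-H. Pei and J.-F. Chen, A nonsecular quantum master equation
with detailed balance and second--order error bound, arXiv:2611.24911.

\bibitem{Spohn} H. Spohn, An algebraic condition for the approach to
equilibrium of an open $N$--level system, \emph{Lett. Math. Phys.} \textbf{2}
(1977), 33--38.

\bibitem{WMT} L. H. Wolff, D. Malz and R. Trivedi, Contractivity of
time--dependent driven--dissipative systems, arXiv:2602.16067.

\end{thebibliography}

\end{document}
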